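\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\mad}{mad}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\newcommand{\E}{\mathbb{E}}

\title{Prime Labelings of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph of order $n$ is prime if its vertices can be numbered $1,\ldots,n$ so that the ends of every edge receive coprime numbers. All trees are prime. We show that for sparse graphs in general, primality is decided by the small primes alone. A large graph of maximum average degree at most $D$ is prime if and only if it can be numbered so that no prime $p\le D+1$ divides both ends of an edge, and the bound $D+1$ is asymptotically best possible. For large planar graphs only the primes $2$ and $3$ matter. A large graph of maximum degree at most three is prime if and only if it has an independent set of size $\floor{n/2}$. For graphs of any order with maximum degree $\Delta$, only the primes up to $O(\Delta^4)$ matter. The proofs use no computer.
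\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph of order $n$. By a \emph{labeling} we mean a bijection from $V(G)$ to $[n]=\{1,\ldots,n\}$. It is a \emph{prime labeling} if adjacent vertices always have coprime labels, and $G$ is \emph{prime} if it has such a labeling. The subject began with the Entringer--Tout conjecture that all trees are prime \cite{TDH}. Haxell, Pikhurko, and Taraz \cite{HPT} proved it for large trees, and Ho \cite{Ho} recently gave a computer-assisted proof for all orders.

The conjecture is one case of a wider question: which graphs are prime? Each prime $p$ imposes a condition, because its multiples must occupy an independent set. For real $z\ge1$, call a labeling \emph{$z$-prime} if no prime $p\le z$ divides the labels at both ends of an edge, and call $G$ \emph{$z$-prime} if it has such a labeling. For fixed $z$ this is a coloring problem with boundedly many colors and prescribed class sizes. For example, $G$ is $2$-prime exactly when $\alpha(G)\ge\floor{n/2}$.

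We prove that a sparse graph which meets the conditions for a few small primes meets them for all primes at once. Write $\mad(G)$ for the largest average degree of a subgraph of $G$.

\begin{theorem}\label{thm:mad}
For every real $D\ge1$ there is $n_0$ such that a graph $G$ of order at least $n_0$ with $\mad(G)\le D$ is prime if and only if it is $(D+1)$-prime.
\end{theorem}

The graph need not be bipartite, have small separators, or have bounded degrees. For any fixed $\varepsilon>0$ and large $D$, the bound $D+1$ cannot be lowered to $(1-\varepsilon)D$ (Proposition~\ref{prop:sharp}). In two basic classes the criterion becomes very short.

\begin{theorem}\label{thm:planar}
A planar graph of sufficiently large order $n$ is prime if and only if it has independent sets $A$ and $I$ with
\[
 |A|=\floor{n/2},\qquad |I|=\floor{n/3},\qquad |A\cap I|=\floor{n/6}.
\]
\end{theorem}

\begin{theorem}\label{thm:cubic}
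A graph $G$ of sufficiently large order $n$ and maximum degree at most $3$ is prime if and only if $\alpha(G)\ge\floor{n/2}$.
\end{theorem}

The set $I$ cannot be omitted from Theorem~\ref{thm:planar}, and Theorem~\ref{thm:cubic} is false for maximum degree $4$. Finally, a version of the principle holds for all graphs of all orders.

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that, for every integer $\Delta\ge1$, a graph of maximum degree at most $\Delta$ is prime if and only if it is $C\Delta^4$-prime. For graphs of order $n\ge2$, the bound $C\Delta^4$ may be replaced by $1000\Delta(\log n)^2$. If $n$ is large and $\Delta\le\log n/(\log\log n)^2$, it may be replaced by $\Delta+1$.
\end{theorem}

\subsection{Main ideas and contributions}

We take several devices from \cite{HPT} and \cite{Ho}. Labels are grouped by their small prime factors, labels with one very large prime factor serve as almost universal labels, and the last labels are placed by Hall's theorem. The refinement of the groups one prime at a time, with exact quotas, follows \cite{Ho}. Both papers rely on separators to distribute the groups over the graph. The following ideas remove that need.

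\begin{enumerate}
\item \emph{Balanced independent sets.} One more prime $p$ can be accommodated whenever some independent set contains somewhat more than a $1/p$ share of every current group. Local random rules produce such sets in every sparse graph, including expanders.
\item \emph{A reserve chosen in advance.} We fix an independent set of vertices of bounded degree and keep its share of every group constant during the refinement. The large primes can then be treated by a random greedy embedding and a matching, as in the proof of the blow-up lemma \cite{KSS}.
\item \emph{Borrowing labels.} When the degree is large, some groups are too small to be permuted at random. We enlarge them with labels that cause no conflict at present and apply the local lemma for permutations.
\end{enumerate}

\subsection{Related work}

The strongest general result we know is that of Haxell, Pikhurko, and Taraz \cite{HPT}: large bipartite $d$-degenerate graphs with separators of size $n^{1-O_d(1/\log\log n)}$ are prime. Theorem~\ref{thm:sep} below contains it. That theorem allows separators of small linear size and also treats graphs that are not bipartite.

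Most other work concerns particular families; see \cite{Gal}. Besides trees \cite{Ho}, grids have recently been settled for all orders by Serraj \cite{Ser}. Schroeder \cite{Sch} stated that all cubic bipartite graphs except $K_{3,3}$ are prime. A correction to that paper appeared in 2022, and Chen and Li \cite{CL} quote the result only for orders $8$ through $64$. The same paper of Schroeder discusses a conjectured classification of the prime $2$-regular graphs. Theorem~\ref{thm:cubic} settles both classes for large orders: cubic bipartite graphs are prime, and a $2$-regular graph is prime exactly when it has at most one odd cycle. For labelings by odd numbers, Chen and Li \cite{CL} show that an independence condition suffices when the cycle rank is at most eleven.

Theorems~\ref{thm:mad}--\ref{thm:cubic} concern large orders only. In particular, they do not reprove the small cases of \cite{Ho} or \cite{Ser}.

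\subsection{Organization}

Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:types} contains the refinement step, and Sections~\ref{sec:degenerate} and~\ref{sec:degree} remove the large primes. Section~\ref{sec:cubic} deals with the prime $3$ in subcubic graphs. The theorems are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:consequences} gives consequences for complexity and for minimum coprime numbers, together with the extremal examples.

\subsection{Notation}

Graphs are finite and simple. We write $\alpha(G)$ for the independence number and $N(X)$ for the set of vertices with a neighbor in $X$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. If $\mad(G)\le D$, then $G$ is $\floor D$-degenerate. The fractional chromatic number satisfies $\chi_f(G)\le r$ exactly when some random independent set contains each vertex with probability at least $1/r$.

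The letters $p,q$ denote primes, $\varphi$ is Euler's function, and logarithms are natural. Put $P(w)=\prod_{p\le w}p$. We use the bound $P(w)\le4^w$, Mertens' estimate $\varphi(P(w))/P(w)\gg1/\log w$ for $w\ge2$, and the inequality \cite[Corollary~3]{RS}
\begin{equation}\label{eq:RS}
 \pi(x)-\pi(x/2)>\frac{3x}{10\log(x/2)}\qquad(x\ge41).
\end{equation}
Throughout the paper,
\[
 \lambda=\log n,\qquad y=\lambda/100,\qquad M=P(y)\le n^{0.014}.
\]

\section{Overview of the proof}\label{sec:overview}

Let $G$ be $d$-degenerate, and start from a labeling that is valid for the smallest primes. The remaining primes fall into three ranges.

The primes up to $5d$ are finite in number. We add them one at a time, permuting only labels that agree on the primes already treated. The first prime at which this becomes possible determines the thresholds in Theorems~\ref{thm:mad} and~\ref{thm:planar}.

The primes from $5d$ to $y$ are added in the same way. Here the groups of labels may shrink to size $n^{0.98}$, so we first give special labels to the vertices of large degree.

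Each label has at most $\lambda/\log y$ prime factors above $y$. Through these it conflicts with only an $O(1/\log y)$ share of any group. This share tends to zero, so all primes above $y$ can be removed in one step.

\section{Types and balanced independent sets}\label{sec:types}

This section shows how a $(p-1)$-prime labeling is improved to a $p$-prime labeling.

\subsection{Types}

Fix $w\ge1$ and put $P=P(w)$. The \emph{$w$-type} of an integer $x$ is $\gcd(x,P)$. A labeling is $w$-prime exactly when adjacent vertices have labels of coprime $w$-types. Hence it stays $w$-prime when labels of the same $w$-type are permuted.

For $a\mid P$, let $L_a$ be the set of labels of type $a$, and put $\rho_a=\varphi(P/a)/P$. Type $a$ consists of $\rho_aP$ residue classes modulo $P$, and multiplication by a prime $p>w$ preserves types. If $k_a(p)$ is the number of multiples of such a prime in $L_a$, then
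\begin{equation}\label{eq:count}
 \bigl||L_a|-\rho_an\bigr|\le P,\qquad
 k_a(p)\le\frac{\rho_an}p+P\le\frac{|L_a|}p+2P.
\end{equation}
Moreover,
\begin{equation}\label{eq:rho}
 \rho_a\ge\frac1P,\qquad \rho_a\ge\frac{\varphi(P)}{aP},\qquad |L_a|\le\frac na.
\end{equation}
In particular $|L_a|\ge n^{0.985}$ when $w\le y$ and $n$ is large.

\subsection{Adding one prime}

Call $G$ \emph{$(r,t)$-balanced} if, for every partition $\mathcal U$ of $V(G)$, there is an independent set $I$ with
\[
 |I\cap U|\ge|U|/r-t\qquad\text{for all }U\in\mathcal U.
\]

\begin{lemma}\label{lem:step}
Let $G$ be an $(r,t)$-balanced graph of order $n$. Let $p>r\ge1$ and $P=P(p-1)$, and suppose that $n(1/r-1/p)\ge P(t+2P)$. If $G$ is $(p-1)$-prime, then it is $p$-prime.
\end{lemma}

\begin{proof}
Take a $(p-1)$-prime labeling, and let $V_a$ be the set of vertices whose labels have $(p-1)$-type $a$. Choose $I$ for this partition. By \eqref{eq:count} and \eqref{eq:rho},
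\[
 |I\cap V_a|\ge\rho_an/r-P-t\ge\rho_an/p+P\ge k_a(p).
\]
Permute the labels on each $V_a$ so that all multiples of $p$ lie on $I$.
\end{proof}

\subsection{Sources of balanced sets}

\begin{lemma}\label{lem:var}
Let $S$ be a random subset of a finite set $V$. Suppose that the events $u\in S$ and $v\in S$ are independent for all but at most $K$ ordered pairs $(u,v)\in V^2$. For every partition $\mathcal U$ of $V$, with probability at least $3/4$,
\[
 \bigl||S\cap U|-\E|S\cap U|\bigr|\le2\sqrt K\qquad\text{for all }U\in\mathcal U.
\]
\end{lemma}

\begin{proof}
The variances of the numbers $|S\cap U|$ have sum at most $K$. Apply Markov's inequality to the sum of the squared deviations.
\end{proof}

\begin{lemma}\label{lem:bal}
Let $G$ have order $n$ and maximum degree at most $\Delta$.
\begin{enumerate}
\item[(a)] If $G$ is $d$-degenerate, where $d\ge1$, then it is $\bigl(4d,\,2\sqrt{(d+1)(\Delta+1)n}\bigr)$-balanced.
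\item[(b)] $G$ is $\bigl(\Delta+1,\,2(\Delta+1)\sqrt n\bigr)$-balanced.
\item[(c)] If $\mad(G)\le D$, $\delta>0$, and $n$ is large in terms of $D$ and $\delta$ only, then $G$ is $(\floor D+1,\,\delta n)$-balanced.
\item[(d)] Let $0<\varepsilon\le1$. Suppose that a set $X$ and all components of $G-X$ have at most $\varepsilon n$ vertices each, and that $\chi_f(G-X)\le r$. Then $G$ is $(r,\,3\sqrt\varepsilon\,n)$-balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we apply Lemma~\ref{lem:var} to a random independent set $S$.

(a) Fix a degeneracy order and mark the vertices independently with probability $1/(2d)$. Let $S$ consist of the marked vertices with no marked earlier neighbor. Then $\Pr(v\in S)\ge1/(4d)$. This event depends on at most $d+1$ marks, and each mark affects at most $\Delta+1$ events. So we may take $K=(d+1)(\Delta+1)n$.

(b) Give the vertices independent uniform values in $[0,1]$, and let $S$ be the set of strict local minima. Then $\Pr(v\in S)\ge1/(\Delta+1)$. Vertices at distance greater than two give independent events, so $K=(\Delta+1)^2n$ will do.

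(c) We use a layering familiar from distributed coloring \cite{BE}. Put $k=\floor D$ and $c=1-D/(k+1)>0$. In every subgraph, a share at least $c$ of the vertices have degree at most $k$. Among these there is an independent set containing a share at least $c/(k+1)$ of the subgraph. Remove such a set and repeat. After $s=s(D,\delta)$ rounds at most $\delta n/3$ vertices are left. We obtain independent sets $W_1,\ldots,W_s$ such that each vertex of $W_i$ has at most $k$ neighbors in $W_{i+1}\cup\cdots\cup W_s$.

Discard the leftover vertices and the at most $\delta n/3$ vertices of degree greater than $3D/\delta$. Give each remaining vertex an independent uniform ordering of the colors $1,\ldots,k+1$. Process $W_s,\ldots,W_1$ in turn, each vertex taking its first color that is absent from its neighbors. Let $S$ be the set of vertices of color $1$. By symmetry of the colors, each remaining vertex lies in $S$ with probability $1/(k+1)$. Its color depends only on the orderings within distance $s$ in the remaining graph, whose degrees are bounded. Thus $K=O_{D,\delta}(n)$, and $2\sqrt K\le\delta n/3$ for large $n$.

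(d) Independently in each component of $G-X$, choose a random independent set containing each vertex with probability at least $1/r$. For their union $S$ we have $K\le\varepsilon n^2$ and $\E|S\cap U|\ge|U|/r-\varepsilon n$.
\end{proof}

\section{The large primes in degenerate graphs}\label{sec:degenerate}

The following proposition is the core of Theorems~\ref{thm:mad}--\ref{thm:cubic}.

\begin{proposition}\label{prop:core}
For every integer $d\ge1$, each $5d$-prime $d$-degenerate graph of sufficiently large order is prime.
\end{proposition}

\begin{proof}
Put
\[
 z=5d,\qquad Q=P(z),\qquad \beta=\frac1{10d},\qquad \Delta_0=8dQ.
\]
Implied constants depend only on $d$, and $n$ is large in terms of $d$. Let $G$ be the graph, and fix a $z$-prime labeling.

\emph{Step 1: Vertices of large degree.}
Let $H$ be the set of vertices of degree greater than $n^{0.1}$. Call a vertex a \emph{hub} if its degree exceeds $n/\sqrt\lambda$. As $G$ has at most $dn$ edges, $|H|\le2dn^{0.9}$, and there are at most $2d\sqrt\lambda$ hubs.

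Give new, distinct labels to the vertices of $H$ as follows. Suppose that the present label of $v\in H$ has $z$-type $a$.
\begin{itemize}
\item If $v$ is a hub and $a=1$, it receives a prime in $(n/2,n]$.
\item If $v$ is a hub and $a>1$, it receives a label $aq^j$ with $q\mid a$ and $j\ge0$.
\item Otherwise it receives $ap_v$, where the $p_v$ are distinct primes in $(n/(2Q),n/Q]$.
\end{itemize}
There are $\gg\lambda$ choices in the first two cases and $\gg n/\lambda$ in the third, so this is possible. The $z$-types are unchanged. Hence a permutation within $z$-types gives a $z$-prime labeling with these values on $H$, and they will not be moved again.

No label on $H$ has a prime factor in $(z,y]$. If the label of $v\in H$ shares a prime greater than $z$ with another label, then $v$ is not a hub and that prime is $p_v$. In particular, all edges inside $H$ have coprime labels. Let $R$ be the set of labels divisible by some $p_v$. Then $|R|\le2Q|H|$.

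Put $G'=G-H$. By Lemma~\ref{lem:bal}(a), $G'$ is $(4d,n^{0.6})$-balanced. When $z\le w\le y$ and $a\mid P(w)$, let $V_a$ be the set of vertices of $G'$ whose current labels have $w$-type $a$. Since $|V_a|\ge|L_a|-|H|$, equation \eqref{eq:count} gives
\begin{equation}\label{eq:Va}
 |V_a|\ge n^{0.98},\qquad k_a(p)\le|V_a|/p+n^{0.91}\quad(p>w).
\end{equation}

\emph{Step 2: The reserve.}
Take $w=z$. Each $V_a$ has at least $n/(2Q)$ vertices, while at most $n/(4Q)$ vertices of $G$ have degree greater than $\Delta_0$. So at least half of each $V_a$ has degree at most $\Delta_0$. Split each $V_a$ according to this condition and use the balance of $G'$. Since $\beta<1/(8d)$, we obtain an independent set $B\subseteq V(G')$, all of whose vertices have degree at most $\Delta_0$ in $G$, with
\[
 |B\cap V_a|=\floor{\beta|V_a|}\qquad(a\mid Q).
\]
The set $B$ is fixed from now on.

\emph{Step 3: The primes up to $y$.}
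We add the primes in $(z,y]$ in increasing order. After $j$ of them, the labeling will be valid for all primes treated so far, and the current classes will satisfy
\begin{equation}\label{eq:share}
 \bigl||B\cap V_a|-\beta|V_a|\bigr|\le j+1.
\end{equation}
Let $p$ be the next prime. Apply the balance of $G'$ to the partition into the sets $V_a\cap B$ and $V_a\setminus B$, and let $I$ be the resulting independent set. Write $k=k_a(p)$. As $1/p<1/(5d)$, equations \eqref{eq:Va} and \eqref{eq:share} give
\begin{align*}
 |I\cap V_a\cap B|&\ge\frac{\beta|V_a|-y}{4d}-n^{0.6}\ge\beta k,\\
 |(I\cap V_a)\setminus B|&\ge\frac{(1-\beta)|V_a|-y}{4d}-n^{0.6}\ge(1-\beta)k+1.
\end{align*}
Permute the labels on $V_a$ so that the $k$ multiples of $p$ lie on $I$, with exactly $\floor{\beta k}$ of them on $B$. No label on $H$ is divisible by $p$, so the labeling is now $p$-prime. Each $V_a$ splits into two classes, and both satisfy \eqref{eq:share} with $j+1$ in place of $j$.

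We end with a $y$-prime labeling. From now on $a$ ranges over the divisors of $M$. Let $\Lambda_a$ be the set of labels on $V_a$, and put $B_a=B\cap V_a$. Then $|B_a|=\beta|V_a|+O(y)$.

Say that two labels \emph{clash} if they have a common prime factor greater than $y$. A label has at most $\lambda/\log y$ such factors, and by \eqref{eq:Va} each of them divides at most $2|V_a|/y$ members of $\Lambda_a$. Therefore
\begin{equation}\label{eq:eta}
 \text{every label clashes with at most $\eta|V_a|$ members of $\Lambda_a$,}
\end{equation}
where $\eta=200/\log y$ tends to zero. It remains to find bijections $V_a\to\Lambda_a$ that leave no clash on any edge of $G$.

\emph{Step 4: Relabeling outside the reserve.}
Erase the labels on $G'$, and visit the vertices of $G'-B$ in a degeneracy order. A vertex $v\in V_a$ receives a uniformly random unused label from $\Lambda_a\setminus R$ that clashes with no label on an earlier neighbor in $G'-B$. The number of choices is at least
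\[
 |B_a|-|R|-d\eta|V_a|\ge\beta|V_a|/2,
\]
so the process does not get stuck. As $R$ is avoided, every edge of $G-B$ now has coprime labels.

Fix a label $x$ and a type $a$. Let $\xi_v$ indicate that the label of $v\in V(G')\setminus B$ clashes with $x$. By \eqref{eq:eta}, the probability that $\xi_v=1$, conditional on all earlier choices, is at most $2\eta/\beta$. Put
\[
 w_v=\frac{|N(v)\cap B_a|}{n^{0.1}}\in[0,1],\qquad b=\frac{|B_a|}{n^{0.1}}.
\]
Then $\sum_vw_v\le\Delta_0b$. Since $e^u-1\le2u$ on $[0,1]$, successive conditioning gives
\[
 \E\exp\Bigl(\sum_vw_v\xi_v\Bigr)\le\exp(4\eta\Delta_0b/\beta).
\]
For large $n$, Markov's inequality yields
\[
 \Pr\Bigl(\sum_vw_v\xi_v\ge b/4\Bigr)\le e^{-b/5}\le\exp(-n^{0.8}).
\]
There are at most $nM$ pairs $(x,a)$. We may thus fix an outcome in which, for every $x$ and $a$, fewer than $|B_a|/4$ vertices of $B_a$ have a neighbor in $G'$ whose label clashes with $x$.

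\emph{Step 5: Matching the reserve.}
Exactly $|B_a|$ labels of $\Lambda_a$ are unused. Join such a label $x$ to $u\in B_a$ if $x$ clashes with no label on $N(u)$. By \eqref{eq:eta}, each $u$ misses at most $\Delta_0\eta|V_a|<|B_a|/2$ labels.

By Step 4, a label $x$ misses fewer than $|B_a|/4$ vertices because of their neighbors in $G'$. Neighbors in $H$ matter only if $x=jp_v$ for some $v$. This $v$ is unique, since $p_v>\sqrt n$. It is not a hub, so it excludes at most $n/\sqrt\lambda$ vertices. In this case $a\le j<2Q$, and \eqref{eq:rho} with Mertens' estimate gives $|B_a|\gg n/\log y$. Thus $n/\sqrt\lambda<|B_a|/4$.

Our bipartite graph has two sides of size $|B_a|$ and minimum degree at least $|B_a|/2$. By Hall's theorem it has a perfect matching. Use these matchings to label $B$. Since $B$ is independent, no edge has a clash. Every vertex has kept its $y$-type from Step 3, so the labeling is prime.
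\end{proof}

\section{Graphs of arbitrary maximum degree}\label{sec:degree}

In this section $G$ has maximum degree at most $\Delta$, where $\Delta\ge1$ may grow with $n$. We prove the two explicit bounds of Theorem~\ref{thm:all}.

\subsection{The local lemma for permutations}

Partition $V(G)$ and $[n]$ into corresponding classes of equal sizes, and choose independent uniform bijections between corresponding classes. Consider a family of \emph{bad events}, each prescribing the labels of one or two vertices. Write $E\sim E'$ if the two events mention a common vertex or a common label. We use the following form of the lopsided local lemma \cite{ES}, given by Harris and Srinivasan \cite{HS}. If nonnegative numbers $\mu(E)$ satisfy
\[
 \mu(E)\ge\Pr(E)\prod_{E'\sim E}(1+\mu(E'))
\]
for every bad event $E$, then some choice of bijections avoids all bad events.

The \emph{load} of a vertex or a label is the sum of the probabilities of the bad events that mention it.

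\begin{lemma}\label{lem:LLL}
If all loads are at most $1/16$, then the bad events can all be avoided.
\end{lemma}

\begin{proof}
Take $\mu(E)=2\Pr(E)$. An event mentions at most two vertices and two labels, so the product above is at most $e^{1/2}<2$.
\end{proof}

Suppose that some pairs of labels are declared to clash. Assume that, whenever $u$ and $v$ are adjacent, each label of the class of $u$ clashes with a share at most $\theta$ of the labels of the class of $v$. Two vertices in classes of sizes $s,s'$ receive two given labels with probability at most $2/(ss')$. Summing over neighbors and clashing labels shows that
\begin{equation}\label{eq:load}
 \text{the clashes on edges contribute at most $2\Delta\theta$ to each load.}
\end{equation}

\subsection{A bound valid for all orders}

\begin{proposition}\label{prop:borrow}
Let $n\ge2$ and $z=1000\Delta\lambda^2$. If $G$ is $z$-prime, then it is prime.
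\end{proposition}

\begin{proof}
Note that $z>480$, and fix a $z$-prime labeling $f$. Call an integer \emph{smooth} if it has no prime factor greater than $z$. For smooth $m$, let $K_m$ be the set of labels $mr$ such that $r>1$ and all prime factors of $r$ exceed $z$. The nonempty sets $K_m$ partition the labels that are not smooth. Call such a set \emph{long} if $n/m\ge2z$ and \emph{short} otherwise.

If $K_m$ is long, \eqref{eq:RS} gives $|K_m|\ge0.3n/(m\lambda)$. So any given prime divides $r$ for a share at most $4\lambda/z$ of the labels $mr\in K_m$. If $K_m$ is short, then all its cofactors $r$ are primes, but there may be few of them.

\emph{Step 1: Borrowing.}
For a short $K_m$, call the labels $mq$ with $z/2<q\le z$ its \emph{candidates}. They are smooth and lie in $[n]$. By \eqref{eq:RS} there are at least $0.3z/\log(z/2)$ of them. Each label is a candidate for at most $\lambda/\log(z/2)$ values of $m$. Hence any $j$ short sets together have at least $0.3jz/\lambda$ candidates. By Hall's theorem they can be given pairwise disjoint sets of $\floor{0.3z/\lambda}\ge z/(4\lambda)$ candidates each. Add these labels to the respective sets $K_m$.

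\emph{Step 2: Returning unsuitable labels.}
A vertex $u$ \emph{blocks} a prime $q\in(z/2,z]$ if $q$ divides $f(v)$ for some neighbor $v$ of $u$. It blocks at most $\Delta\lambda$ primes. Let an enlarged set $K_m$ have size $s\ge z/(4\lambda)=250\Delta\lambda$. Remove each borrowed label $mq$ for which $q$ is blocked by more than $s/100$ vertices of $f^{-1}(K_m)$. At most $100\Delta\lambda\le s/2$ labels are removed. The final set $K_m$ has at least $z/(8\lambda)$ members, and each of its borrowed primes is blocked by a share at most $1/50$ of $f^{-1}(K_m)$.

\emph{Step 3: Permuting.}
Take as classes the final sets $K_m$ and the remaining labels as singletons, together with their preimages under $f$. A label $x\in K_m$ has \emph{base} $m$ and \emph{cofactor} $x/m$. A singleton $x$ has base $x$ and cofactor $1$. In each class, a given prime divides a share at most $8\lambda/z$ of the cofactors.

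The base at a vertex $u$ does not depend on the bijections, and it is a smooth divisor of $f(u)$. So adjacent vertices have coprime bases. The new labeling is therefore prime unless one of the following occurs:
\begin{enumerate}
\item[(i)] a vertex receives a borrowed label whose cofactor it blocks;
\item[(ii)] adjacent vertices receive labels whose cofactors have a common prime factor.
\end{enumerate}
Events of the first kind contribute at most $\Delta\lambda\cdot8\lambda/z=0.008$ to the load of a vertex and at most $0.02$ to the load of a label. A cofactor has at most $\lambda$ prime factors. So \eqref{eq:load} applies to the second kind with $\theta=8\lambda^2/z$ and gives a contribution of at most $0.016$. All loads are below $1/16$, and Lemma~\ref{lem:LLL} completes the proof.
\end{proof}

\subsection{Slowly growing degree}

\begin{proposition}\label{prop:slow}
Let $n$ be large and $\Delta\le\lambda/(\log\lambda)^2$. If $G$ is $(\Delta+1)$-prime, then it is prime.
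\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bal}(b), $G$ is $(\Delta+1,n^{0.6})$-balanced. For $\Delta+1<p\le y$ we have $1/(\Delta+1)-1/p\ge y^{-2}$. Repeated use of Lemma~\ref{lem:step} therefore gives a $y$-prime labeling. Let $V_a$ carry the labels $L_a$, for $a\mid M$. As before, two labels clash if they share a prime greater than $y$.

\emph{Step 1: Splitting the labels.}
Put $h=10\log\lambda$, and call a label \emph{heavy} if it has more than $h$ distinct prime factors greater than $y$. If $x\in L_a$ is heavy, then $x/a$ has at least $2^h$ divisors. The integers up to $X\ge1$ have at most $X(1+\log X)$ divisors in total. Hence $L_a$ contains at most $\lambda^{-5}n/a$ heavy labels. Since $|L_a|\ge n/(a\lambda)$ by \eqref{eq:count}, \eqref{eq:rho} and Mertens' estimate, they form a share at most $\lambda^{-4}$ of $L_a$. By \eqref{eq:RS}, the labels $ap$ with $n/(2a)<p\le n/a$ form a share at least $0.3/\lambda$ of $L_a$, and they are not heavy.

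We can thus partition $L_a$ into three sets:
\begin{itemize}
\item a set $C_a$ of $\ceil{\lambda^{-2}|L_a|}$ labels of the form $ap$ just described;
\item a set $Y_a$ of size $\ceil{\lambda^{-4}|L_a|}$ containing all heavy labels of $L_a$;
\item the remaining set $O_a$, which has at least $|L_a|/2$ members.
\end{itemize}

\emph{Step 2: Splitting the vertices.}
Mark the vertices independently with probability $3\lambda^{-4}$. Let $T$ be the set of vertices with a marked neighbor, and let $S$ be the set of marked vertices outside $T$. Then $\Pr(v\in S)\ge2\lambda^{-4}$ and $\Pr(v\in T)\le3\lambda^{-3}$. Lemma~\ref{lem:var} applies to both sets with $K=(\Delta+1)^2n$. So in some outcome,
\[
 |S\cap V_a|\ge|Y_a|,\qquad |T\cap V_a|\le|C_a|\qquad(a\mid M).
\]
Partition $V_a$ into classes corresponding to $Y_a$, $C_a$ and $O_a$, with the first contained in $S$ and the second containing $T\cap V_a$. Every edge meeting a $Y$-class then has its other end in a $C$-class.

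\emph{Step 3: Permuting.}
Let $u,v$ be adjacent, and let $x$ be a label of the class of $u$. We count its clashes in the class of $v$.
\begin{itemize}
\item If that class is $C_b$, there is at most one clash, because $x$ has at most one prime factor above $\sqrt n$.
\item If it is $Y_b$, then $x=ap\in C_a$ for some $a$, and there are at most $n/p\le2M$ clashes.
\item If it is $O_b$, then $x$ is not heavy. By \eqref{eq:count} there are at most $h(|L_b|/y+2M)\le3h|O_b|/y$ clashes.
\end{itemize}
All classes have size at least $n^{0.98}$, so \eqref{eq:load} holds with $\theta=3h/y$. Finally $2\Delta\theta\le6000/\log\lambda<1/16$ for large $n$. Lemma~\ref{lem:LLL} gives a labeling without clashes on edges, and it is still $y$-prime.
\end{proof}

\section{The prime 3 in subcubic graphs}\label{sec:cubic}

Lemma~\ref{lem:step} does not apply to $p=3$ here, and there may be no room to spare, as disjoint copies of $K_4$ minus an edge show. We therefore count exactly.

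\begin{proposition}\label{prop:three}
If $G$ has sufficiently large order $n$, maximum degree at most $3$, and $\alpha(G)\ge\floor{n/2}$, then $G$ is $3$-prime.
\end{proposition}

Put $m=\floor{n/2}$, $m'=\ceil{n/2}$, and $g=m'-m$. The number of odd multiples of $3$ in $[n]$ is $k=\floor{(m'+1)/3}$.

Choose an independent set $A$ of size $m$ that meets as many $3$-regular components of $G$ as possible. It meets all of them. Indeed, there are at most $n/4<m$ such components, so some vertex of $A$ is not the only vertex of $A$ in one of them. That vertex could be exchanged for a vertex of a missed component.

Put $B=V(G)\setminus A$, and define the \emph{gain} of $J\subseteq B$ by
\[
 \gamma(J)=2|J|-|N(J)\cap A|.
\]
It suffices to find an independent set $J\subseteq B$ with
\begin{equation}\label{eq:goal}
 |J|=k,\qquad \gamma(J)\ge g.
\end{equation}
For then $|A\setminus N(J)|\ge m'-2k$, and $m'-2k\ge\floor{n/6}$ in each residue class of $n$ modulo $6$. We can put the even labels on $A$, the multiples of $6$ on $A\setminus N(J)$, and the odd multiples of $3$ on $J$.

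Call an independent set $J\subseteq B$ a \emph{seed} if
\[
 |J|\le k,\qquad \gamma(J)\ge2,\qquad |N(J)\cap B|\le2|J|+1.
\]

\begin{lemma}\label{lem:seed}
If a seed exists, then \eqref{eq:goal} can be satisfied.
\end{lemma}

\begin{proof}
Let $J$ be a maximal seed, and put $t=|J|\ge1$ and $s=\gamma(J)\ge2$. We may assume $t<k$. Put $A'=A\setminus N(J)$ and $B'=B\setminus(J\cup N(J))$. Since $m'\ge3k-1$,
\[
 |B'|\ge m'-3t-1\ge3(k-t)-2\ge k-t.
\]
By maximality, each vertex of $B'$ has three neighbors in $A'$ or three neighbors in $B'$. All neighbors of a vertex of the second kind are again of the second kind. Such vertices would form $3$-regular components missing $A$, so there are none. Hence $B'$ is independent.

If $s>k-t$, add any $k-t$ vertices of $B'$ to $J$. Each lowers the gain by at most one, so the final gain is at least $1$.

Otherwise $3s\le3k-3t\le m'-2t$. The set $J$ has $2t-s$ neighbors in $A$, hence at most $t+s$ neighbors in $B$. Thus $|A'|\le m'-2t+s$ and $|B'|\ge m'-2t-s$, which gives $|A'|\le2|B'|$. List the components $Z$ of $G[A'\cup B']$ that meet $B'$ in decreasing order of $2|Z\cap B'|-|Z\cap A'|$. These numbers have a nonnegative sum, so all their initial sums are nonnegative.

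Choose $k-t$ vertices of $B'$ by taking whole components in this order and then part of one more. In that last component, let each chosen vertex after the first share a neighbor with an earlier one. The chosen vertices have at most $2(k-t)+1$ neighbors in $A'$. Adding them to $J$ leaves a gain of at least $s-1\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
By Lemma~\ref{lem:seed}, we may assume that there is no seed. Let $B_i$ be the set of vertices of $B$ with exactly $i$ neighbors in $A$. A vertex of $B_0$ would be a seed, and so would two nonadjacent vertices of $B_1$. Hence $B_0=\varnothing$, and $B_1$ is a clique with at most three vertices. Every vertex of $B$ now has at most two neighbors in $B$, so the last condition in the definition of a seed is automatic.

The graph $G[B_2]$ has maximum degree at most one, and vertices of $B_3$ have no neighbors in $B$. So there is an independent set $B^*\subseteq B_2\cup B_3$ containing $B_3$ and at least half of $B_2$. It satisfies
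\begin{equation}\label{eq:gain}
 \gamma(B^*)\ge2|B_3|+|B_2|-m=|B_3|+g-|B_1|.
\end{equation}
Form a graph $F$ on $B^*$ by joining two vertices if they have a common neighbor in $A$. It has maximum degree at most $6$, and every set that is connected in $F$ has gain at least $-1$. For disjoint sets $J,J'$,
\begin{equation}\label{eq:super}
 \gamma(J\cup J')=\gamma(J)+\gamma(J')+|N(J)\cap N(J')\cap A|.
\end{equation}

We first show that $|B_3|<n/100$. Put $s=\floor{k/12}$, and partition $F$ into connected \emph{pieces} as follows. A component with fewer than $s$ vertices is one piece. In any other component, take a rooted spanning tree, repeatedly cut off a smallest subtree of descendants with at least $s$ vertices, and use any remainder as a last piece. Each piece has at most $6s$ vertices, and the large components together yield only $O(1)$ pieces.

Any two pieces have at most $k$ vertices in total. As there is no seed, each piece and each union of two pieces has gain at most $1$. By \eqref{eq:super}, at most one piece has positive gain, and any two pieces have at most three common neighbors in $A$. Only $O(1)$ pairs of pieces have any. Hence $\gamma(B^*)=O(1)$, and \eqref{eq:gain} gives $|B_3|<n/100$ for large $n$.

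It follows that $|B^*\cap B_2|\ge k+2$. Adding a vertex of $B_2$ to a set never lowers its gain. We may therefore complete to size $k$, by vertices of $B^*\cap B_2$, any starting set of size at most $k$ that lies in $B^*$ or consists of one vertex of $B_1$. It remains to find such a starting set of gain at least $g$.

If $g=0$, take the empty set. If $B_1\ne\varnothing$, take one of its vertices. Otherwise $\gamma(B^*)\ge1$ by \eqref{eq:gain}, so some component of $F$ has positive gain. If it contains at most one vertex of $B_2$, take the whole component. If it contains more, take a shortest path in it between two distinct vertices of $B_2$. Along this path each vertex adds at most two new neighbors in $A$ and the last adds at most one, so the gain is at least $1$. In both cases the set has at most $|B_3|+2\le k$ vertices. This proves \eqref{eq:goal}.
\end{proof}

\section{Proofs of Theorems \ref{thm:mad}--\ref{thm:all}}\label{sec:proofs}

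A prime labeling is $z$-prime for every $z$, so only one direction needs proof in each theorem.

\begin{proof}[Proof of Theorem~\ref{thm:mad}]
Put $d=\floor D$, and let $G$ be $(D+1)$-prime. By Lemma~\ref{lem:bal}(c), $G$ is $(d+1,\delta n)$-balanced for any fixed $\delta>0$ once $n$ is large. Choose $\delta$ so small that, for large $n$, Lemma~\ref{lem:step} applies to each of the finitely many primes in $(D+1,5d]$. Then $G$ is $5d$-prime. It is also $d$-degenerate, so it is prime by Proposition~\ref{prop:core}.
\end{proof}

In the presence of separators, the threshold is governed by the fractional chromatic number.

\begin{theorem}\label{thm:sep}
For all real $D,r\ge1$ there are $\varepsilon>0$ and $n_0$ with the following property. Let $G$ have order $n\ge n_0$ and $\mad(G)\le D$. Suppose that a set $X$ and all components of $G-X$ have at most $\varepsilon n$ vertices each, and that $\chi_f(G-X)\le r$. Then $G$ is prime if and only if it is $r$-prime.
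\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bal}(d), $G$ is $(r,3\sqrt\varepsilon\,n)$-balanced. For small $\varepsilon$ and large $n$, Lemma~\ref{lem:step} applies to every prime in $(r,5\floor D]$. Now use Proposition~\ref{prop:core}.
\end{proof}

For $r<3$ the criterion is just $\alpha(G)\ge\floor{n/2}$. Bipartite graphs always satisfy it, so the case $r=2$ includes the theorem of \cite{HPT}.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
A planar graph has $\mad(G)<6$, and $\chi_f(G)\le9/2$ by a theorem of Cranston and Rabern \cite{CR}. For fixed $\varepsilon>0$, repeated use of the planar separator theorem \cite{LT} gives a set $X$ of $O_\varepsilon(\sqrt n)$ vertices such that all components of $G-X$ have order at most $\varepsilon n$. Theorem~\ref{thm:sep} with $r=9/2$ shows that a large planar graph is prime if and only if it is $3$-prime. This means that the even labels and the multiples of $3$ can be placed on independent sets $A$ and $I$, which is the stated condition.
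\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
If $\alpha(G)\ge\floor{n/2}$, then $G$ is $3$-prime by Proposition~\ref{prop:three}, and hence $4$-prime. Apply Theorem~\ref{thm:mad} with $D=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The two explicit bounds are Propositions~\ref{prop:borrow} and~\ref{prop:slow}. Choose $n_0$ so that, for $n\ge n_0$, Proposition~\ref{prop:slow} holds and $\lambda/(\log\lambda)^2\ge\lambda^{2/3}$. Put $C=\max\{1000,n_0\}$, and let $G$ be $C\Delta^4$-prime. If $n<n_0$, every $C$-prime labeling is prime. If $n\ge n_0$ and $\Delta\le\lambda^{2/3}$, Proposition~\ref{prop:slow} applies. Otherwise $1000\Delta\lambda^2\le C\Delta^4$, and Proposition~\ref{prop:borrow} applies.
\end{proof}

\section{Consequences and limits}\label{sec:consequences}

\subsection{Complexity}

\begin{corollary}
Deciding whether a graph is prime is NP-complete, even for planar graphs of maximum degree at most $3$. For every fixed $t$, it can be decided in polynomial time for graphs of treewidth at most $t$.
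\end{corollary}

\begin{proof}
It is NP-complete to decide whether a planar graph $G$ of order $n$ and maximum degree at most $3$ has $\alpha(G)\ge k$ \cite{GJ}. Add $i$ isolated vertices and $j$ disjoint triangles, where $i-j=n-2k$ and $j$ is large enough for Theorem~\ref{thm:cubic}. The new graph has order $2(k+i+j)$ and independence number $\alpha(G)+i+j$. So it is prime exactly when $\alpha(G)\ge k$.

A graph of treewidth at most $t$ has $\mad\le2t$. By Theorem~\ref{thm:mad}, apart from finitely many graphs it suffices to test $(2t+1)$-primality. This asks for an assignment of types to the vertices, coprime along edges, in which each type $a$ is used $|L_a|$ times. The number of types is bounded. Dynamic programming over a tree decomposition, recording the types in a bag and the number of uses of each type, solves this in polynomial time.
\end{proof}

\subsection{Minimum coprime numbers}

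The \emph{minimum coprime number} $\mathfrak{pr}(G)$ is the least $N$ for which some injection $V(G)\to[N]$ is coprime on all edges \cite{Ber}. Equivalently, it is the least $N\ge n$ such that adding $N-n$ isolated vertices makes $G$ prime. Theorem~\ref{thm:cubic} turns this condition into $\ceil{N/2}\ge n-\alpha(G)$.

\begin{corollary}
Every graph $G$ of sufficiently large order $n$ and maximum degree at most $3$ has $\mathfrak{pr}(G)=\max\{n,\,2(n-\alpha(G))-1\}$.
\end{corollary}

For large orders this covers all prisms and generalized Petersen graphs, which were studied by Asplund and Fox \cite{AF}.

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] For every prime $p$ there are graphs of all large orders, with maximum degree $p+\pi(p)-1$, that are $(p-1)$-prime but not prime.
\item[(b)] There are arbitrarily large planar graphs with $\mad=3$ that are $2$-prime but not prime.
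\end{enumerate}
\end{proposition}

\begin{proof}
(a) Use $(p-1)$-types, and put $j=\floor{|L_1|/(p+1)}$. Let $G$ consist of $j$ disjoint cliques of order $p+\pi(p)$ together with isolated vertices. For each prime $q<p$ we have $|L_q|=|L_1|/(q-1)+O_p(1)\ge j$. Give each clique $p+1$ labels of type $1$ and one label of each prime type $q<p$. Any extension to the isolated vertices is $(p-1)$-prime.

In a prime labeling, a clique carries at most one multiple of each prime. So each clique would need at least $p$ labels with no prime factor at most $p$. There are $(1-1/p)|L_1|+O_p(1)$ such labels, whereas $jp=\frac p{p+1}|L_1|+O_p(1)$ is larger for large $n$.

(b) Let $G_0$ consist of three disjoint copies of $K_4$, with two leaves attached to each vertex of one copy. It is planar, has $20$ vertices, and has $\mad=3$ and independence number $10$. Every maximum independent set contains all eight leaves. Let $G$ consist of $j\ge2$ copies of $G_0$. It is $2$-prime, and in every $2$-prime labeling all leaves have even labels. The odd multiples of $3$ must therefore lie in the $3j$ cliques. There are $\floor{(10j+1)/3}>3j$ of them, so $G$ is not prime.
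\end{proof}

Since $\pi(p)=o(p)$ and consecutive primes have ratio tending to one, part (a) shows that the bound $D+1$ in Theorem~\ref{thm:mad} is asymptotically optimal. With $p=3$, it shows that Theorem~\ref{thm:cubic} fails for maximum degree $4$. Part (b) shows that the prime $3$ is needed in Theorem~\ref{thm:planar}. We do not know whether $C\Delta^4$ in Theorem~\ref{thm:all} can be replaced by a linear function of $\Delta$.

\end{document}
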